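\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sM}{\mathsf M}
\newcommand{\sI}{\mathsf I}
\newcommand{\sC}{\mathsf C}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{When Does Leading by Example Work?\\
Exact Noise Thresholds for Informed and Noisy Leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kyriazis and Lou (2023) derive a noise threshold for unique rationalizable play in a coordination game with a perfectly informed leader and Gaussian signals. We prove that a single threshold exists for every positive noise density with a finite mean. In the Gaussian case it is strictly higher than theirs, unless followers are required to believe that the leader uses a cutoff. We then let the leader's own signal be noisy. With Gaussian signals and cutoff or independent conjectures, a single threshold again separates uniqueness from multiplicity, for every ratio of precisions and every team size. Only a sufficient condition and a small-noise limit were known. An example shows that the two generalizations cannot be combined.
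\end{abstract}

\section{Introduction}

A leader who acts first tells her team something about the return to effort. Followers with information of their own may nevertheless doubt one another, and a leader who anticipates this may hold back. Kyriazis and Lou (2023), henceforth KL, study this tension in a two-stage global game. Their main result, Proposition 1, states that rationalizable play is unique, and efficient, exactly when the followers' noise exceeds a threshold.

That equivalence assumes Gaussian noise and a leader who knows the state. For symmetric log-concave noise (their Appendix C) and for a noisy leader (their Proposition 3), KL give a sufficient condition for uniqueness and show multiplicity as noise vanishes. Their condition for log-concave noise is vacuous when the tails are thinner than exponential. These results leave open whether uniqueness and multiplicity alternate at intermediate noise levels. We remove each of the two assumptions in turn.

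First, with an informed leader, a single threshold exists for every positive noise density with a finite mean (Proposition \ref{p:main}). Neither symmetry nor a likelihood ratio order is needed. The result also corrects the Gaussian threshold. KL take a follower's worst conjecture to be that the leader exerts effort in all positive states. This is the worst \emph{cutoff} conjecture, but their solution concept admits others. A worse one has her exert effort in low positive states, shirk in intermediate ones, and exert effort again in high ones. Admitting it strictly raises the threshold.

Second, we prove the threshold property for a noisy leader in the Gaussian model (Proposition \ref{p:noisy}). This is the harder result. Both ends of the set of undecided leader types now move, and a higher cost of miscoordination pushes both upward, so monotone comparative statics do not tell us whether the set widens. We show that its width, measured in units of noise, never falls as noise shrinks. We also determine the threshold up to absolute constants. It follows that, for any fixed positive noise on the leader's side, sufficiently \emph{precise} followers restore uniqueness.

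Third, the two assumptions cannot both be dropped. When the leader's noise is a mixture of two Gaussians, doubling everyone's noise can destroy uniqueness (Proposition \ref{p:counter}).

\subsection{Related Literature}

The closest work is KL and its earlier version, Kyriazis and Lou (2022). We take from them the model, the iteration on dominance bounds, and the conditional form of the rank beliefs of Morris, Shin and Yildiz (2016). Our lower bound in Proposition \ref{p:noisy} quantifies their idea of finding a second equilibrium of the followers' subgame.

Leading by example goes back to Hermalin (1998), and global games to Carlsson and van Damme (1993). Corsetti et al.\ (2004) study a visible first mover in monotone strategies. Angeletos, Hellwig and Pavan (2007) show how truncated beliefs create multiplicity.

Our solution concept is due to Battigalli and Siniscalchi (2003). For the distinction between correlated and independent conjectures, see Dekel, Fudenberg and Morris (2007) and Battigalli et al.\ (2011). Describing iterated deletion by an extremal fixed point is standard in supermodular games (Milgrom and Roberts, 1990; Van Zandt and Vives, 2007).

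\subsection{Organization of the Paper}

Section 2 sets up the game. Section 3 treats the informed leader and Section 4 the noisy leader. Section 5 lists what remains open. Appendix B constructs the counterexample, and Appendix A contains the other proofs.

\section{The Model}

A leader (she) and $n\ge2$ followers (he) each choose effort, $\cE$, or shirking, $\cN$. The leader moves first. The followers observe her action $h$ and move simultaneously. Shirking pays zero, and effort pays
\[
\theta-\frac1n\,\#\{\text{other players who shirk}\}.
\]
Put $c=(n-1)/n\in[1/2,1)$. The state $\theta$ has the improper uniform prior on $\RR$. Follower $j$ observes $x_j=\theta+\sigma_F\varepsilon_j$. The errors are i.i.d.\ and independent of $\theta$, with distribution function $F$, an everywhere positive density $f$, and a finite mean. Until Section 4, the leader observes $\theta$.

We call \emph{efficient leadership} the profile in which the leader exerts effort exactly when $\theta>0$ and every follower copies her.

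\section{Analysis and Main Results}

\subsection{Rationalizable Behavior}

A conjecture is a measurable, possibly random, rule for the opponents' play. Combined with the signal structure and Bayes' rule, it determines a belief at each history. We consider three classes $\Delta$ of conjectures.
\begin{itemize}
\item[$\sC$:] (Correlated.) Play may depend on the state and on all signals.
\item[$\sI$:] (Independent.) Each opponent's action depends only on that opponent's signal and the history, and randomizations are independent.
\item[$\sM$:] (Monotone.) As in $\sI$, and the leader exerts effort exactly above a cutoff.
\end{itemize}
Definition 1 of KL restricts only beliefs about the signal structure, which gives $\sC$. Their computations are those for $\sM$.

\begin{definition}[$\Delta$-rationalizability]
All actions survive round 0. In round $k\ge1$, a leader type keeps a surviving action if it is a best reply to a conjecture in $\Delta$ that uses only survivors of round $k-1$. A follower type then keeps a surviving action at history $h$ if it is a best reply at $h$ to a conjecture in $\Delta$ that uses the leader's survivors of round $k$ and the other followers' survivors of round $k-1$. Ties go to $\cN$. An action is rationalizable if it survives every round.
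\end{definition}

Efficient leadership survives every round, because each of its strategies is a best reply to the others. We say that there is \emph{multiplicity} if both actions are rationalizable for a nondegenerate interval of leader types.

\subsubsection*{Leader Problem}

Write $t=\theta/\sigma_F$ and $\xi=x_j/\sigma_F$. Let $B$ be the set of signals $\xi$ at which shirking after $\cE$ has survived so far. In state $t$, a follower's signal lies in $B$ with probability
\[
q_B(t)=\int_B f(\xi-t)\dd\xi .
\]
The leader can justify effort exactly when $\theta>0$, and shirking exactly when $\theta\le q_B(t)$.

\subsubsection*{Follower Problem}

After $\cE$, a pessimistic follower expects the others to shirk throughout $B$. Where $0<\theta\le q_B(t)$, he is free to conjecture that the leader exerts effort only when this is bad news for him. For $\theta>0$ and $q\in[0,1]$, define $\kappa_\Delta(\theta,q)=\theta-cq$ if $\theta>q$. If $\theta\le q$, define
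\[
\kappa_\sM=\theta-cq,\qquad
\kappa_\sI=\min\{\theta-cq,0\},\qquad
\kappa_\sC=\EE\min\{\theta-K/n,0\},
\]
where $K$ is binomial with parameters $(n-1,q)$. Set
\begin{equation}\label{e:T}
T_{\sigma_F}(B)=\Big\{\xi:\ \int_0^\infty f(\xi-t)\,
\kappa_\Delta\big(\sigma_Ft,q_B(t)\big)\dd t\le0\Big\}.
\end{equation}
In this section, statements about $\sM$ assume that $f$ is log-concave. Statements about $\sI$ and $\sC$ do not.

\begin{lemma}\label{l:B}
The set $B(\sigma_F)$ of signals at which shirking after $\cE$ is rationalizable is the largest Borel set $B$ with $B\subseteq T_{\sigma_F}(B)$. If it is empty, efficient leadership is the only rationalizable profile. Otherwise it has positive measure and there is multiplicity.
\end{lemma}

\subsection{Main Results}

\begin{proposition}\label{p:main}
Let $\Delta\in\{\sM,\sI,\sC\}$.
\begin{enumerate}
\item[(i)] The set $B(\sigma_F)$ shrinks weakly as $\sigma_F$ grows. There is $\widehat\sigma_\Delta\in(0,\infty]$ such that efficient leadership is the only rationalizable profile when $\sigma_F>\widehat\sigma_\Delta$, and there is multiplicity when $\sigma_F<\widehat\sigma_\Delta$.
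\item[(ii)] If $f$ has finite total variation $\TV(f)$, then $\widehat\sigma_\Delta\le2\TV(f)$, and rationalizable play is unique if and only if $\sigma_F>\widehat\sigma_\Delta$.
\item[(iii)] If $f$ is log-concave, $\widehat\sigma_\Delta$ is the largest $\sigma$ for which
\[
D_\Delta(b,\sigma):=\int_0^\infty f(b-t)\,\kappa_\Delta\big(\sigma t,F(b-t)\big)\dd t\le0
\]
holds for some $b\in\RR$. Moreover,
\begin{equation}\label{e:order}
\frac c2\max_{b\in\RR}\frac{F(b)^2}{\int_{-\infty}^bF}
=\widehat\sigma_\sM<\widehat\sigma_\sI<\widehat\sigma_\sC .
\end{equation}
\end{enumerate}
\end{proposition}

For Gaussian noise, $D_\sM=0$ is equation (A.1) of KL, and $\widehat\sigma_\sM$ is their threshold. Their uniqueness claim therefore holds for cutoff conjectures. Without that restriction it fails on the nonempty interval $(\widehat\sigma_\sM,\widehat\sigma_\sC]$.

\subsection{Discussion}

The gap in \eqref{e:order} arises because the leader is exposed to $n$ potential shirkers, while a follower who has seen her effort is exposed to $n-1$. In states with $cq<\theta\le q$, effort is profitable for him but shirking is justifiable for her. He may therefore leave these favorable states out of his belief.

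In equilibrium the same asymmetry works in favor of efficiency. KL (Section 3.4.1) leave open whether non-monotone equilibria exist below the threshold. They do not.

\begin{proposition}\label{p:pbe}
For every $\sigma_F>0$, efficient leadership is the only perfect Bayesian equilibrium, allowing for mixed, asymmetric and non-monotone strategies.
\end{proposition}

\section{Extension: A Leader with a Noisy Signal}

\subsection{Information Structure}

The leader now observes $x_L=\theta+\sigma_L\varepsilon_L$ with $\sigma_L>0$, and all errors are independent standard Gaussians. Let $\Delta\in\{\sM,\sI\}$. Play is \emph{unique} if, for each player and history, at most one type has two rationalizable actions. Put
\[
\sigma^2=\sigma_L^2+\sigma_F^2,\quad s=\frac1\sigma,\quad
\rho=\frac{\sigma_F^2}{\sigma^2},\quad r=1-\rho,\quad
\alpha=\sqrt{\frac{\rho}{2-\rho}} .
\]
Note that $\rho\le\alpha\le\sqrt\rho<1$. Fixing $\rho$ fixes a ray in the $(\sigma_L,\sigma_F)$ plane. We divide states, signals and payoffs by $\sigma$. The error variances become $r$ for the leader and $\rho$ for the followers, and each shirker costs the others $s/n$. Along a ray, only $s$ changes.

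\subsection{Analysis and Rationalizable Behavior}

Write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function. If followers use the cutoff $x$ after $\cE$, the leader's cutoff $Z(x)$ solves $z=s\Phi(x-z)$. It is strictly increasing in $x$.

Given $x_j=x$, the difference $v=x_j-x_L$ is standard Gaussian. Given $v$ as well, the follower's own error is $N(\rho v,\rho r)$. Thus the state has mean $x-\rho v$, and another follower's signal is below $x$ with probability $g(v):=\Phi(\alpha v)$. If the other followers use the cutoff $x$, his payoff from effort after $\cE$, given $v$, is $x-G(v)$, where
\[
G(v)=\rho v+sc\,g(v).
\]
After $\cN$ it is $x-s/n-G(v)$. Let $\bar G(w)=\EE[G\mid v<w]$, and for $u\le w$ let
\[
W_\sM(u,w)=\bar G(w),\qquad
W_\sI(u,w)=\max_{u\le b\le w}\EE[G\mid v<u\text{ or }b<v<w].
\]
Call a pair of intervals $[z^-,z^+]$, $[x^-,x^+]$ \emph{self-sustaining} if
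\begin{equation}\label{e:ss}
\begin{aligned}
z^-&\ge s\Phi(x^--z^-), &\qquad z^+&\le s\Phi(x^+-z^+),\\
x^-&\ge\bar G(x^--z^+), & x^+&\le W_\Delta(x^+-z^+,\,x^+-z^-).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:bounds}
For the leader, and for the followers at each history, there is a bounded interval of types such that only $\cN$ is rationalizable below it, only $\cE$ above it, and both actions in its interior. The leader's interval $[z^-,z^+]$ and the followers' interval $[x^-,x^+]$ after $\cE$ satisfy \eqref{e:ss} with equality, and they contain every self-sustaining pair. The width $d(s)=z^+-z^-$ is upper semicontinuous in $s$.
\end{lemma}

\begin{lemma}\label{l:N}
Play is unique if and only if $d(s)=0$.
\end{lemma}

So the history $\cN$ is never the sole source of multiplicity. The next lemma is the main step.

\begin{lemma}\label{l:persist}
If $d(s)>0$, then $d(s')\ge d(s)$ for all $s'>s$ close enough to $s$.
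\end{lemma}

\begin{proposition}\label{p:noisy}
Fix $n\ge2$, $\rho\in(0,1)$ and $\Delta\in\{\sM,\sI\}$. Then $d$ is nondecreasing on $(0,\infty)$. Define
\[
\widehat\sigma_\Delta(\rho)=\sup\{1/s:\ \text{\eqref{e:ss} has a solution with }z^-<z^+\}.
\]
Play is unique when $\sigma>\widehat\sigma_\Delta(\rho)$, and there is multiplicity when $\sigma<\widehat\sigma_\Delta(\rho)$. For an absolute constant $C_0$,
\[
\sqrt\rho/120\le\widehat\sigma_\Delta(\rho)\le C_0\sqrt\rho .
\]
\end{proposition}

For $\sM$, the equalities in \eqref{e:ss} are the first four equations of the limit system in Section 4.2 of KL. Proposition \ref{p:noisy} thus closes the gap between the two parts of their Proposition 3, except at the threshold itself.

\subsection{Discussion}

Since $\sqrt\rho=\sigma_F/\sigma$, the region of multiplicity lies between two half-discs.

\begin{corollary}
There is multiplicity if $\sigma_L^2+\sigma_F^2<\sigma_F/120$, and play is unique if $\sigma_L^2+\sigma_F^2>C_0\sigma_F$. In particular, for fixed $\sigma_L\in(0,1/240)$, play is unique for all sufficiently small and all sufficiently large $\sigma_F$, but not for $\sigma_F=\sigma_L$.
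\end{corollary}

With a noisy leader, then, no threshold in $\sigma_F$ alone can describe uniqueness in general. The threshold is in the overall scale of noise. Even this property depends on the distribution.

\begin{proposition}\label{p:counter}
Let $n=2$ and $\Delta\in\{\sM,\sI\}$. There are a Gaussian error distribution for the followers and a mixture of two Gaussians for the leader such that play is unique when all errors are multiplied by $1/2$, and there is multiplicity when they are multiplied by $1$.
\end{proposition}

\section{Conclusion}

A single noise threshold governs rationalizable play when the leader knows the state, and also when all signals are Gaussian. It need not exist when neither holds. Three questions about the noisy leader are not settled here: what happens exactly at the threshold, whether Proposition \ref{p:noisy} extends to the class $\sC$, and whether it extends to all log-concave errors.

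\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Angeletos, G.-M., C. Hellwig and A. Pavan (2007), ``Dynamic global games of regime change: Learning, multiplicity, and the timing of attacks.'' \emph{Econometrica}, 75, 711--756.
\item Battigalli, P., A. Di Tillio, E. Grillo and A. Penta (2011), ``Interactive epistemology and solution concepts for games with asymmetric information.'' \emph{B.E. Journal of Theoretical Economics}, 11(1), Article 6.
\item Battigalli, P. and M. Siniscalchi (2003), ``Rationalization and incomplete information.'' \emph{Advances in Theoretical Economics}, 3, Article 3.
\item Carlsson, H. and E. van Damme (1993), ``Global games and equilibrium selection.'' \emph{Econometrica}, 61, 989--1018.
\item Corsetti, G., A. Dasgupta, S. Morris and H. S. Shin (2004), ``Does one Soros make a difference? A theory of currency crises with large and small traders.'' \emph{Review of Economic Studies}, 71, 87--113.
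\item Dekel, E., D. Fudenberg and S. Morris (2007), ``Interim correlated rationalizability.'' \emph{Theoretical Economics}, 2, 15--40.
\item Hermalin, B. (1998), ``Toward an economic theory of leadership: Leading by example.'' \emph{American Economic Review}, 88, 1188--1206.
\item Kyriazis, P. and E. Lou (2022), ``The signaling role of leaders in global games.'' arXiv:2209.12426.
\item Kyriazis, P. and E. Y. Lou (2023), ``It's not always the leader's fault: How informed followers can undermine efficient leadership.'' arXiv:2307.13841.
\item Milgrom, P. and J. Roberts (1990), ``Rationalizability, learning, and equilibrium in games with strategic complementarities.'' \emph{Econometrica}, 58, 1255--1277.
\item Morris, S., H. S. Shin and M. Yildiz (2016), ``Common belief foundations of global games.'' \emph{Journal of Economic Theory}, 163, 826--848.
\item Sampford, M. R. (1953), ``Some inequalities on Mill's ratio and related functions.'' \emph{Annals of Mathematical Statistics}, 24, 130--132.
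\item Van Zandt, T. and X. Vives (2007), ``Monotone equilibria in Bayesian games of strategic complementarities.'' \emph{Journal of Economic Theory}, 134, 339--360.
\end{list}

\section*{Appendix A: Proofs}

In the first two proofs we write $\sigma$ for $\sigma_F$ and $\kappa$ for $\kappa_\Delta$. By its definition, $\kappa$ is nondecreasing in $\theta$ and nonincreasing in $q$, and
\begin{equation}\label{e:kappa}
\max\{\theta-2q,-q\}\le\kappa(\theta,q)\le\theta-cq,\qquad
\kappa(\theta,q)\ge\theta/n\ \text{ if }\theta>q .
\end{equation}
If $\theta_k\uparrow\theta$ and $q_k\downarrow q$, then $\kappa(\theta_k,q_k)\uparrow\kappa(\theta,q)$. Monotone convergence therefore gives
\begin{equation}\label{e:cont}
\sigma_k\uparrow\sigma,\ B_k\downarrow B\quad\Longrightarrow\quad
T_{\sigma_k}(B_k)\downarrow T_\sigma(B).
\end{equation}

\subsection*{Proof of Lemma \ref{l:B}}

Let $B_k$ be the set of signals at which shirking after $\cE$ survives round $k$, so that $B_0=\RR$. In round $k$ the leader may shirk exactly when $\theta\le q_{B_{k-1}}(t)$. She exerts effort when $\theta>1$ and shirks when $\theta\le0$, so every follower type gives both histories positive probability.

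A follower's conditional payoff after $\cE$ thus has the sign of the expectation of his payoff times the indicator of $\cE$. To minimize this expectation, let the others shirk throughout $B_{k-1}$, and let an undecided leader exert effort exactly when his payoff is negative. The relevant payoff is $\theta-K/n$ under $\sC$, where $K$ counts the other followers with signals in $B_{k-1}$. Under $\sI$ it is $\theta-cq_{B_{k-1}}(t)$. Hence $B_k=T_\sigma(B_{k-1})$. These sets decrease because $T_\sigma$ is monotone.

Suppose $f$ is log-concave and $B$ is a lower half-line, possibly empty or all of $\RR$. Then $\kappa(\sigma t,q_B(t))$ is nondecreasing in $t$. By the monotone likelihood ratio property, its mean given $\xi$ and $t>0$ is nondecreasing in $\xi$. This mean is continuous and is positive for large $\xi$. So $T_\sigma(B)$ is empty or of the form $(-\infty,b]$. Since $\sigma t-cq_B(t)$ increases in $t$, the worst cutoff for the leader is $0$. By induction, $B_k=T_\sigma(B_{k-1})$ under $\sM$ as well.

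By \eqref{e:cont}, $B(\sigma)=\bigcap_kB_k$ is a fixed point of $T_\sigma$. By induction it contains every $B$ with $B\subseteq T_\sigma(B)$. The leader can rationalize shirking exactly when $\theta\le q_{B(\sigma)}(t)$. If $B(\sigma)$ has positive measure, then $q_{B(\sigma)}$ is positive and continuous, so there is multiplicity.

If $B(\sigma)$ is null, then $q_{B(\sigma)}=0$, and so $B(\sigma)=T_\sigma(B(\sigma))=\varnothing$. It remains to consider the history $\cN$. In round $k+1$, the unnormalized payoff from effort after $\cN$ is at most
\[
\int_{-\infty}^0f(\xi-t)\,\sigma t\dd t+\int_0^\infty f(\xi-t)\,q_{B_k}(t)\dd t .
\]
The first term is negative and the second tends to zero. Thus every type eventually deletes effort after $\cN$. \qed

\subsection*{Proof of Proposition \ref{p:main}}

\emph{Part (i).} If $\sigma'<\sigma$, then $B(\sigma)\subseteq T_\sigma(B(\sigma))\subseteq T_{\sigma'}(B(\sigma))$, so $B(\sigma)\subseteq B(\sigma')$. Put $\widehat\sigma_\Delta=\sup\{\sigma:B(\sigma)\ne\varnothing\}$. To see that it is positive, take $B=[-1,0]$. The integral in \eqref{e:T} is at most
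\[
\sigma\int_0^\infty tf(\xi-t)\dd t-c\int_0^\infty f(\xi-t)q_B(t)\dd t .
\]
For $\xi\in B$, the first integral is bounded, and the second is continuous and positive. Hence $B\subseteq T_\sigma(B)$ for small $\sigma$.

\medskip\noindent
\emph{Part (ii).} Let $B=B(\sigma)$ be nonempty, and let $L$ be a Lipschitz constant of $q=q_B$ on $[0,\infty)$. Integrating the inequality in \eqref{e:T} over $\xi\in B$ gives $\int_0^\infty q\,\kappa(\sigma t,q)\dd t\le0$. Fubini's theorem applies because the negative part of $\kappa$ is bounded and vanishes for $t>1/\sigma$. By \eqref{e:kappa}, the positive number $\int_0^\infty tq$ is finite, and
\[
\sigma\int_0^\infty tq\le2\int_0^\infty q^2 .
\]
The Lipschitz bound gives $q(t)^2\le2L\int_t^\infty q$, and hence $\int_0^\infty q^2\le2L\int_0^\infty tq$. Therefore $\sigma\le4L$. We may take $L=\TV(f)/2$, since
\[
|q(t+a)-q(t)|\le\tfrac12\int|f(\xi-a)-f(\xi)|\dd\xi\le\tfrac12|a|\TV(f).
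\]
This proves the bound.

Now let $\sigma_k$ increase strictly to $\widehat\sigma_\Delta$. If $B\subseteq(-\infty,b_0]$, the variation of $f$ on $(-\infty,b_0]$ is also a valid choice of $L$. Choose $b_0$ so that this variation is less than $\sigma_1/4$. Then each $B(\sigma_k)$ contains a point above $b_0$. At that point, \eqref{e:T} and \eqref{e:kappa} give
\[
\frac1nF(b_0-1/\sigma_1)\le(\sup f)\int_0^{1/\sigma_1}q_{B(\sigma_k)}(t)\dd t .
\]
Hence $\bigcap_kB(\sigma_k)$ has positive measure. By \eqref{e:cont} it is a fixed point at $\widehat\sigma_\Delta$, so there is multiplicity at the threshold.

\medskip\noindent
\emph{Part (iii).} A log-concave density has finite total variation, so (ii) applies. By the proof of Lemma \ref{l:B}, a nonempty $B(\sigma)$ has the form $(-\infty,b]$, and such a half-line is contained in its image exactly when $D_\Delta(b,\sigma)\le0$. This gives the characterization. The formula for $\widehat\sigma_\sM$ follows from $D_\sM(b,\sigma)=\sigma\int_{-\infty}^bF-cF(b)^2/2$.

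We have $\kappa_\sC\le\kappa_\sI\le\kappa_\sM$. The second inequality is strict when $cq<\theta\le q$. By Jensen's inequality, the first is strict when $0<\theta<\min\{q,c\}$ and $q<1$. Along the curve $(\sigma t,F(b-t))$, each case occurs on an interval of $t$. Thus $D_\sC<D_\sI<D_\sM$ everywhere. Each $D_\Delta$ is continuous in $\sigma$, since the curve meets $\theta=q$ only once. Each threshold is attained, so the thresholds are strictly ordered. \qed

\subsection*{Proof of Proposition \ref{p:pbe}}

Fix an equilibrium, and let $q_k(\theta)$ be the probability that follower $k$ shirks after $\cE$. The leader exerts effort only if $\theta\ge\frac1n\sum_kq_k(\theta)$. In every such state, follower $j$'s payoff $\theta-\frac1n\sum_{k\ne j}q_k(\theta)$ is nonnegative. It is positive on $\{\theta>1\}$, which has positive posterior probability. So every follower type exerts effort after $\cE$, and the leader exerts effort exactly when $\theta>0$. After $\cN$, followers know that $\theta\le0$ and shirk. \qed

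\subsection*{Proof of Lemma \ref{l:bounds}}

Suppose that effort has survived for leader types above $z^-$, and shirking for types up to $z^+$, where $0\le z^-\le z^+\le s$. A conjecture about her is then a function $a$ with $\mathbf 1_{(z^+,\infty)}\le a\le\mathbf 1_{(z^-,\infty)}$. Under $\sM$ it must be a cutoff rule. Let $\Pi_h(x;a,k)$ be the payoff from effort of type $x$ at $h$ when the other followers use the cutoff $k\in[-\infty,\infty]$. It is decreasing in $k$.

For any $a$, the posterior density of $\theta$ is proportional to $\phi((x-\theta)/\sqrt\rho)\Pr(h\mid\theta)$, which has a strictly monotone likelihood ratio in $x$. So $\Pi_h$ is strictly increasing in $x$. The set of admissible $a$ is weak* compact, and $\Pi_h$ is a ratio of Gaussian integrals, affine in $a$, whose denominator is locally bounded away from zero. Its minimum and maximum over $a$ are therefore attained, strictly increasing in $x$, and continuous in $(x,k,z^-,z^+,s)$.

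Both extrema run from $-\infty$ to $\infty$. Indeed, $\EE[\theta\mid x,h]=rx+\rho\EE[x_L\mid x,h]$. After $\cE$, the last expectation lies between $0$ and $\EE[x_L\mid x,x_L>s]$, and the latter stays bounded as $x\to-\infty$. The history $\cN$ is symmetric.

By induction, the survivors of each round are described by nested intervals. The leader's new bounds are the values of $Z$ at the followers' previous bounds after $\cE$. A follower's new upper bound is the zero of $\min_a\Pi_h$, with $k$ the previous upper bound. His new lower bound is the zero of $\max_a\Pi_h$, with $k$ the previous lower bound. By continuity, the limits are fixed points of these maps. The leader's width in each round is continuous in $s$, so its decreasing limit $d$ is upper semicontinuous.

Finally,
\[
\Pi_\cE(x;a,x)=x-\frac{\EE[G(v)a(x-v)]}{\EE[a(x-v)]}.
\]
The weight $a(x-v)$ equals $1$ for $v<u:=x-z^+$ and $0$ for $v>w:=x-z^-$. As $G$ is increasing, the smallest value of the ratio is $\bar G(u)$. Under $\sM$ the largest is $\bar G(w)$. Under $\sI$ the largest value $W$ is obtained by including exactly those $v\in(u,w)$ with $G(v)>W$, so $W=W_\sI(u,w)$. The limits thus satisfy \eqref{e:ss} with equality. Wider intervals admit more conjectures, so by induction a self-sustaining pair lies inside the intervals of every round. \qed

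\subsection*{Gaussian Inequalities}

Let $\lambda=\phi/\Phi$ and
\begin{gather*}
m(w)=w+\lambda(w)=\EE[w-v\mid v<w],\qquad \tau(w)=\Var(v\mid v<w),\\
S(w)=\EE[g\mid v<w],\qquad J(w)=r+\rho\tau(w).
\end{gather*}
Then $\bar G=-\rho\lambda+scS$ and $0<S<1/2$. Differentiation gives
\[
\lambda'=-\lambda m,\quad m'=\tau=1-\lambda m,\quad
\tau'=\lambda(m^2-\tau),\quad S'=\lambda(g-S).
\]
We use the result of Sampford (1953) that $-1<\lambda'<0$ and $\lambda''>0$. In particular, $\tau$ is increasing.

\begin{lemma}\label{l:gauss}
The following hold on $(-\infty,0]$.
\begin{enumerate}
\item[(a)] $m^2\le2\tau$, $\tau<1/2$ and $m<4/5$.
\item[(b)] $g/2\le S\le g/(1+\alpha^2)$, and so $\alpha^2\lambda\le S'/S\le\lambda$. Also $S\le g(\Phi^{-1}(\Phi/2))$ and $S'\ge g'/2$.
\item[(c)] $S'/S$ is decreasing.
\item[(d)] $S'/(1-\tau)$ is increasing.
\item[(e)] $S/J$ is strictly increasing.
\end{enumerate}
\end{lemma}

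\begin{proof}
(a) We have $\tau(0)=1-2/\pi$ and $m(0)=\sqrt{2/\pi}$, which gives the last two bounds. As $w\to-\infty$, the expansion of Mills' ratio gives $m\sim1/|w|$ and $\tau\sim1/w^2$. So $\tau-m^2/2$ is positive far to the left. At any zero $w<0$, its derivative equals $\tau(\lambda-m)=-w\tau>0$. It therefore has no first zero on $(-\infty,0)$.

(b) The function $\psi=g\circ\Phi^{-1}$ has $\psi(0)=0$. It is concave on $[0,1/2]$, because $\psi'(\Phi(v))=\alpha\exp((1-\alpha^2)v^2/2)$. Now $S(w)$ is the average of $\psi$ over $[0,\Phi(w)]$. Hence
\[
g/2\le S\le\psi(\Phi/2)\le g-\tfrac12\Phi\,\psi'(\Phi)=g-g'/(2\lambda),
\]
and so $S'\ge g'/2$. For $v\le0$ we have $\lambda(\alpha v)-\alpha\lambda(v)=m(\alpha v)-\alpha m(v)>0$. Thus $(\log g)'\ge\alpha^2(\log\Phi)'$, and $g(v)\le g(w)(\Phi(v)/\Phi(w))^{\alpha^2}$ for $v\le w$. Averaging gives $S\le g/(1+\alpha^2)$.

(c) Put $e=S'/S>0$ and $\beta(w)=\alpha\lambda(\alpha w)$. Differentiating $\lambda+e=\lambda g/S$ gives
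\[
e'=(\lambda+e)(\beta-e)-em .
\]
At a zero of $e'$ we have $\beta>e$, and so $e''=\lambda'(\beta-e)+(\lambda+e)\beta'-e\tau<0$. Thus $e'(w_0)\ge0$ would force $e'>0$ on $(-\infty,w_0)$. Then $e$ would be bounded there, and $S$ would decay at most exponentially. This contradicts $S<g$.

(d) Integration by parts gives
\[
\frac{S'(w)}{1-\tau(w)}=\frac{g(w)-S(w)}{m(w)}
=\frac{\int_{-\infty}^wg'\Phi}{\int_{-\infty}^w\Phi},
\]
and $g'$ is increasing on $(-\infty,0]$.

(e) By (a) and (b),
\[
\frac{J'}J=\frac{\rho\lambda(m^2-\tau)}{r+\rho\tau}
\le\frac{\lambda\rho\tau}{r+\rho\tau}
<\frac{\lambda\rho}{2r+\rho}=\alpha^2\lambda\le\frac{S'}S .\qedhere
\]
\end{proof}

\subsection*{Proof of Lemma \ref{l:N}}

If $d>0$ there is multiplicity. Suppose $d=0$. As $Z$ is strictly increasing, both intervals in \eqref{e:ss} are points, say $z$ and $x$. With $u=x-z$ we have $u+s\Phi(u)=\bar G(u)<sc/2$. Hence
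\begin{equation}\label{e:half}
u<0\quad\text{and}\quad z=s\Phi(u)<s/2 .
\end{equation}
Let $H(y)=\EE[v\mid v>y]=\lambda(-y)$ and $R(y)=\EE[g\mid v>y]>1/2$. Each of the followers' limit bounds after $\cN$ has the form $z+y$, where $y$ is a zero of
\[
\Psi(y)=y-\rho H(y)-\big[s/n-z+scR(y)\big].
\]
By \eqref{e:half}, $s/n-z+sc/2>0$. So every zero is positive.

Let $y>0$. Since $H>y$ and $H'=H(H-y)<1$, we have $H>yH'$. Concavity of $g$ on $[0,\infty)$ gives
\[
R'=H(R-g)\le H(H-y)g'\le g',\qquad yg'\le g-\tfrac12\le R-\tfrac12 .
\]
Thus $R-yR'\ge1/2$, and
\[
y\Psi'-\Psi=\rho(H-yH')+s/n-z+sc(R-yR')>0 .
\]
So $\Psi(y)/y$ is strictly increasing on $(0,\infty)$, and the two bounds coincide. \qed

\subsection*{Proof of Lemma \ref{l:persist}}

We translate the two rationalizable intervals so that they remain self-sustaining when $s$ rises.

\medskip\noindent\underline{Step 1: Reduction to four linear inequalities.}
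Put $u^\pm=x^\pm-z^\pm$ and $w^\pm=u^\pm\pm d$. Since $z^\pm=s\Phi(u^\pm)$, we have $w^-<u^-<u^+<w^+$. By the proof of Lemma \ref{l:bounds}, $x^\pm=\EE[G\mid V^\pm]$, where
\[
V^-=(-\infty,w^-),\qquad V^+=(-\infty,u^+]\cup(b,w^+),\qquad u^+\le b<w^+ .
\]
Here $b=u^+$ under $\sM$, and $b=\max\{u^+,G^{-1}(x^+)\}$ under $\sI$.

Let $S^\pm=\EE[g\mid V^\pm]$ and $\tau^\pm=\Var(v\mid V^\pm)$. Then $S^+>S^-$. The derivatives of $\EE[g\mid V^\pm+\epsilon]$ and $\EE[G\mid V^\pm+\epsilon]$ at $\epsilon=0$ are
\[
\dot S^\pm=\EE[g'\mid V^\pm]-\Cov(g,v\mid V^\pm),\qquad
\mu^\pm=\rho(1-\tau^\pm)+sc\dot S^\pm .
\]
We have $\mu^\pm\le1$. Otherwise, moving $x^\pm$ slightly outward, and translating $V^\pm$ with it, would give a larger self-sustaining pair.

Now replace $s$ by $s(1+\epsilon)$, $z^\pm$ by $z^\pm+t\epsilon$, and $x^\pm$ by $x^\pm+(t+\eta)\epsilon$. The sets $V^\pm+\eta\epsilon$ correspond to admissible conjectures, and the leader's width is still $d$. Define
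\[
\ell^\pm(\eta)=z^\pm+s\phi(u^\pm)\eta,\qquad
p^\pm(\eta)=scS^\pm-(1-\mu^\pm)\eta .
\]
Differentiating at $\epsilon=0$ shows that \eqref{e:ss} holds for small $\epsilon>0$ if $\ell^-<t<\ell^+$ and $p^-<t<p^+$. So it suffices to find $\eta$ with
\begin{equation}\label{e:goal}
\max\{\ell^-(\eta),p^-(\eta)\}<\min\{\ell^+(\eta),p^+(\eta)\}.
\end{equation}
The choice $\eta=0$ works unless $z^-\ge scS^+$ or $scS^-\ge z^+$.

\medskip\noindent\underline{Step 2: The case $z^-\ge scS^+$.}
The lines $\ell^-$ and $p^+$ cross at $\eta=-k$, where
\[
0\le k=\frac{z^--scS^+}{z^-\lambda(u^-)+1-\mu^+}<\frac1{\lambda(u^-)}<\frac1{\lambda(u^+)} .
\]
Since $\ell^\pm(-k)=z^\pm(1-k\lambda(u^\pm))$, we have $\ell^-<\ell^+$ there. If also $p^-<p^+$ there, then \eqref{e:goal} holds for $\eta$ slightly below $-k$. Now
\[
p^+(-k)-p^-(-k)=sc\big[(S^+-k\dot S^+)-(S^--k\dot S^-)\big]+k\rho(\tau^+-\tau^-).
\]
We show that the bracket is positive and that $\tau^+\ge\tau^-$. Write $u=u^+$, $U=(b,w^+)$ and $\bar v=\EE[v\mid V^+]$. We have
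\[
w^+=x^+-z^-=\rho\bar v+scS^+-z^-\le\rho\bar v<\rho w^+ .
\]
So $w^+<0$, and Lemma \ref{l:gauss} applies at all the points below.

\emph{The bracket.} Let $\varpi=\Pr(U\mid V^+)$. Since $g$ is increasing, the law of total covariance gives $\Cov(g,v\mid V^+)\ge(1-\varpi)\Cov(g,v\mid v<u)$. Hence
\[
S^+-k\dot S^+\ge(1-\varpi)(S-kS')(u)+\varpi\,\EE[g-kg'\mid U].
\]
The derivative of $g-kg'$ is $g'(v)(1+k\alpha^2v)$. It is positive for $v\ge u$, because $k|u|<|u|/\lambda(u)<1$. At the point $u$, Lemma \ref{l:gauss}(b) gives
\[
(g-kg')-(S-kS')=S'/\lambda+kS'-kg'\ge k(2S'-g')\ge0 .
\]
Therefore $S^+-k\dot S^+\ge S(u)\big(1-kS'(u)/S(u)\big)$. The last factor is positive by (b). By (c) and $S(u)>S(w^-)$, the product is strictly larger than its value at $w^-$, which is $S^--k\dot S^-$.

\emph{The variances.} If $b=u$, then $\tau^+=\tau(w^+)\ge\tau^-$. Suppose $b>u$, so that $G(b)=\EE[G\mid V^+]$. As $G$ is convex on $(-\infty,0]$, Jensen's inequality gives $\bar v\le b$. From $\rho b+scg(b)=\rho\bar v+scS^+$ we then get $g(b)\le S^+$. Since $c\ge1/2$,
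\begin{equation}\label{e:two}
\Phi(b)\le g(b)\le S^+\le\Phi(u^-)/c<2\Phi(u).
\end{equation}

If $\bar v\le u$, choose $w'>u$ with $\Phi(w')=\Pr(V^+)$. Replacing $U$ by $(u,w')$ moves mass to the left within a region where $(v-\bar v)^2$ is increasing. Thus
\[
\tau^+\ge\EE[(v-\bar v)^2\mid v<w']\ge\tau(w')\ge\tau^- .
\]

Suppose instead that $u<\bar v\le b$. Given $v<b$, the variable $b-v$ has a decreasing density, so its median is at most its mean $m(b)$. By \eqref{e:two}, $b-u$ is at most that median. Also $\phi(b)/\phi(u)\le\Phi(b)/\Phi(u)<2$. For any function $\chi:[0,1]\to[1,2]$,
\[
\int_0^1(y^2-\tfrac12)\chi(y)\dd y\le-\tfrac16+\tfrac12\big(1-\tfrac1{\sqrt2}\big)<0 .
\]
So, given $u<v<b$, the mean squared distance of $v$ from either endpoint is at most $(b-u)^2/2$. By convexity the same holds for its distance from $\bar v$. Using Lemma \ref{l:gauss}(a),
\[
\EE[(v-\bar v)^2\mid u<v<b]\le m(b)^2/2\le\tau(b)\le\tau(w^+).
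\]
The quantity $\EE[(v-\bar v)^2\mid v<w^+]$ is at least $\tau(w^+)$. It is also a weighted average of the left side above and $\tau^+$. Hence $\tau^+\ge\tau(w^+)\ge\tau^-$.

\medskip\noindent\underline{Step 3: The case $scS^-\ge z^+$.}
Write $w=w^-$. We have $\Phi(u^+)\le cS(w)<1/2$, so $u^+<0$. Then
\[
G(u^+)>u^++scS(w)\ge u^++z^+=x^+,
\]
and so $V^+=(-\infty,w^+)$. The lines $p^-$ and $\ell^+$ cross at
\[
\eta_0=\frac{scS(w)-z^+}{1-\mu^-+s\phi(u^+)}\ge0 .
\]
There $\ell^-<\ell^+$, because $u^-<u^+<0$. So \eqref{e:goal} holds for $\eta$ slightly above $\eta_0$ if $p^-(\eta_0)<p^+(\eta_0)$, that is, if
\begin{equation}\label{e:goal2}
\eta_0(\mu^--\mu^+)<sc\big(S(w^+)-S(w)\big).
\end{equation}
To prove this, note first that $w=x^--z^+=-\rho\lambda(w)+scS(w)-z^+\ge-\rho\lambda(w)$. Equivalently,
\begin{equation}\label{e:w}
r|w|\le\rho\,m(w).
\end{equation}

\emph{The point $w^+$ is negative.} By Lemma \ref{l:gauss}(b) and $\Phi^{-1}(1/4)<-2/3$,
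\[
u^+\le\alpha\,\Phi^{-1}(\Phi(w)/2)\le\alpha\min\{w,-2/3\}.
\]
If $\alpha\ge1/2$, this gives $u^+\le w/2$. If $\alpha<1/2$, then $r>3/5$, and \eqref{e:w} with $m<4/5$ gives $|w|\le4\rho/3\le4\alpha/3$. Again $u^+\le w/2$. Since $d=u^--w<u^+-w$, we obtain $w^+<2u^+-w\le0$.

\emph{A bound on $\eta_0$.} Let $Q=S(w)/\Phi(w)$. Then $Q>1$, since $S(w)\ge\Phi(u^+)$. By \eqref{e:w} and $1-\alpha\le r$,
\[
\log\frac{g(w)}{\Phi(w)}=\int_w^{\alpha w}\lambda\le r|w|\lambda(w)\le\rho\,m(w)\lambda(w)\le\rho .
\]
As $1/(1+\alpha^2)=1-\rho/2$, Lemma \ref{l:gauss}(b) yields
\[
Q\le(1-\rho/2)\exp(\rho)\le1+\rho/2 .
\]
The numerator of $\eta_0$ is at most $sc(S(w)-\Phi(w))=scS(w)(Q-1)/Q$. In the denominator, $1-\mu^-=J(w)-scS'(w)\ge0$. Also $\phi(u^+)\ge\phi(w)=\lambda(w)S(w)/Q\ge cS'(w)/Q$ by (b). So the denominator is at least $J(w)/Q$, and
\[
\eta_0\le\frac{scS(w)\,\rho}{2J(w)} .
\]

\emph{Conclusion.} On half-lines, $\mu/(1-\tau)=\rho+scS'/(1-\tau)$. By (d), therefore, $\mu^+\ge\mu^-(1-\tau^+)/(1-\tau^-)$. With $\mu^-\le1$ and $\tau^-<1/2$, this gives $\mu^--\mu^+\le2(\tau^+-\tau^-)$. By (e),
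\[
\eta_0(\mu^--\mu^+)\le scS(w)\Big(\frac{J(w^+)}{J(w)}-1\Big)<sc\big(S(w^+)-S(w)\big).
\]
This is \eqref{e:goal2}. \qed

\subsection*{Proof of Proposition \ref{p:noisy}}

\noindent\underline{Step 1: Monotonicity.}
Suppose $d(s_0)>0$, and let $s_1$ be the supremum of the $s$ such that $d\ge d(s_0)$ on $[s_0,s]$. If $s_1$ were finite, upper semicontinuity would give $d(s_1)\ge d(s_0)$, and Lemma \ref{l:persist} would extend the interval past $s_1$. So $d$ is nondecreasing. The threshold statement now follows from Lemmas \ref{l:bounds} and \ref{l:N}.

\medskip\noindent\underline{Step 2: Lower bound.}
Suppose $d(s)=0$, and use the notation of \eqref{e:half}. By the rotational symmetry of two independent standard Gaussians, $S(0)=1/2-\arctan(\alpha)/\pi$. This lies in $[1/4,\,1/2-\alpha/4]$. As $\Pr(v>0\mid v<1)>2/5$, we get $S(1)-S(0)\ge\alpha/10$.

If $u\ge-2$, then $z=\bar G(u)-u\le scS(0)+2$. If $u<-2$, then $z=s\Phi(u)<s/8\le scS(0)$. In both cases, since $\lambda(1)<1$,
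\[
\bar G(1)-(z+1)\ge sc\alpha/10-4 .
\]
If $sc\alpha\ge40$, the pair $\{z\}$, $[x,z+1]$ is thus self-sustaining. This contradicts Lemma \ref{l:bounds}, because $x<z$. Hence $\widehat\sigma_\Delta(\rho)\ge c\alpha/40\ge\sqrt\rho/120$.

\medskip\noindent\underline{Step 3: Upper bound.}
Suppose $d>0$, and use the notation of the proof of Lemma \ref{l:persist}. Put
\[
u=u^+,\quad X=x^+-x^-,\quad \Lambda=\sup_{v\le w^+}G'(v),\quad P=s\sup_{v\le u}\phi(v).
\]
The weight $\varpi=\Pr(v>u\mid V^+)$ is at most $1-\Phi(u)/\Phi(w^+)\le\lambda(u)d$. Since $\lambda m<1$,
\begin{equation}\label{e:up}
x^+-\bar G(u)\le\varpi\Lambda\big(d+m(u)\big)\le2\Lambda d .
\end{equation}
On $(-\infty,u]$ we have $\bar G'=\lambda(G-\bar G)\le\Lambda\lambda m\le\Lambda$. As $u-w^-=X$, it follows that $X\le\Lambda(X+2d)$. Also $d=s(\Phi(u)-\Phi(u^-))\le P(X-d)$. Therefore
\begin{equation}\label{e:contr}
1\le\Lambda\big(1+2\min\{P,1\}\big).
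\end{equation}

If $\rho\le1/6$, then $1/3\le\Lambda\le\rho+s\alpha\phi(0)$, and so $\sigma\le3\alpha\le3\sqrt\rho$.

Now let $\rho>1/6$, so that $\alpha>0.3$. It suffices to bound $s$ below by an absolute constant, and we may assume $s\le1$. Then $\Lambda\le2$ and $d\le z^+=s\Phi(u)\le1$. Inequalities \eqref{e:up} and \eqref{e:contr} give
\[
ru+\rho m(u)\le s\big(g(u)+3\Phi(u)\big),\qquad
r\le s\Big(\sup_{v\le u+1}g'(v)+4\sup_{v\le u}\phi(v)\Big).
\]
Multiply the second inequality by $\max\{-u,0\}$ and add it to the first. This yields $m(u)\le sY(u)$, where, after taking a supremum over $\alpha\in[0.3,1]$, $Y$ is a fixed bounded positive function with Gaussian decay at $-\infty$. The function $m$ is positive and increasing, and $m(u)\sim1/|u|$ at $-\infty$. Hence $s\ge\inf(m/Y)>0$. \qed

\section*{Appendix B: A Non-Gaussian Leader}

This appendix proves Proposition \ref{p:counter}. Let $u(s)$ solve $u+s\Phi(u)=s/4$, and put $u_0=u(1)$. Then $-1<u(2)<u_0<0$. Take $n=2$ and
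\[
x_j=\theta+\sigma\delta\varepsilon_j,\qquad x_L=\theta-\sigma\omega,\qquad
\omega\sim(1-\nu)N(0,1)+\nu N(u_0,\delta^2),
\]
where the $\varepsilon_j$ are standard Gaussian and all errors are independent. We first choose $\nu>0$ small, and then $\delta>0$ small. Normalize by $\sigma$ as before, with $s=1/\sigma\in\{1,2\}$.

Now $v=\delta\varepsilon_j+\omega$ and $G(v)=\EE[\delta\varepsilon_j+\frac s2\Phi(\varepsilon_j)\mid v]$. The leader's cutoff $Z(x)$ solves
\[
z+\nu u_0=s\Pr(v<x-z).
\]
It is strictly increasing and $1$-Lipschitz, with values in $[0,3]$.

For any admissible conjecture, $\Pr(h\mid\theta)=(1-\nu)P_0(\theta)+\nu P_1(\theta)$ with $0\le P_1\le1$. The function $P_0$ is $1$-Lipschitz and is bounded away from zero on $[-1,3]$, uniformly in the conjecture. So for types $x\in[-1,3]$, the posterior density of $\varepsilon_j$ is
\begin{equation}\label{e:post}
\phi(\varepsilon)\big(1+O(\nu+\delta+\delta|\varepsilon|)\big),
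\end{equation}
again uniformly. For small $\nu$ and $\delta$, type $-1$ always shirks and type $3$ always exerts effort, so the followers' bounds are finite.

Apart from this finiteness, the iteration in the proof of Lemma \ref{l:bounds} used only continuity, the monotonicity of $Z$, and the likelihood ratio property of the followers' noise. It therefore applies here. In particular, each limit bound after $\cE$ is an average of $G$ under an admissible conjecture. The limit intervals also contain any pair whose endpoints are sustained by conjectures admissible for that pair.

\medskip\noindent\underline{Uniqueness at $s=2$.}
By \eqref{e:post}, up to errors $O(\nu+\delta)$, the followers' bounds are $1/2$ after $\cE$ and $3/2$ after $\cN$, and the leader's bounds are $1/2-u(2)$. The differences between a follower's bound and a leader's bound are thus close to $u(2)<u_0$ after $\cE$, and close to $u(2)+1>u_0$ after $\cN$. Fix $\nu$ so small that, for all small $\delta$, these differences lie in two fixed compact intervals, one on each side of $u_0$.

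Let $\delta\to0$. On compact sets that avoid $u_0$, the density of $v$ stays bounded and $G\to1/2$ uniformly. Write the conjectures that support $x^\pm$ after $\cE$ as weights $a^\pm(v)$. They vanish near $u_0$, so $x^-\to1/2$. They agree outside $[x^--z^+,x^+-z^-]$, whose length is at most $2X$, where $X=x^+-x^-$. Hence
\[
X=\frac{\EE[(G-x^-)(a^+-a^-)]}{\EE[a^+]}\le o(1)\,X .
\]
So $X=0$ and $d=0$ for small $\delta$. After $\cN$, the two weights are $\mathbf 1\{v>x-z\}$, with $x$ equal to either bound. They also vanish near $u_0$, and the same argument, with $1+G$ in place of $G$, shows that the bounds coincide.

\medskip\noindent\underline{Multiplicity at $s=1$.}
Keep $\nu$ fixed, and suppose that $d=0$ along a sequence $\delta\to0$. The cutoffs then satisfy
\[
x=\EE[G\mid v<x-z],\qquad z+\nu u_0=\Pr(v<x-z).
\]
Pass to a subsequence on which $x\to\bar x$, $x-z\to\bar u$, and $\Phi\big((x-z-u_0)/(\sqrt2\delta)\big)\to\beta$. Here $\beta$ is the limiting share of the narrow component that lies below $x-z$.

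If $\beta\in\{0,1\}$, the event $\{v<x-z\}$ is asymptotically independent of $\varepsilon_j$, so $\bar x=1/4$. Using $u_0+\Phi(u_0)=1/4$, the leader's equation becomes
\[
\bar u-u_0+(1-\nu)\big(\Phi(\bar u)-\Phi(u_0)\big)=\nu(1/4-\beta).
\]
For $\beta=0$ this gives $\bar u>u_0$, which forces $\beta=1$. For $\beta=1$ it gives $\bar u<u_0$, which forces $\beta=0$. Hence $0<\beta<1$, and so $\bar u=u_0$.

Within the narrow component, the limiting event is then $\{\varepsilon_j+\zeta<\sqrt2\,\Phi^{-1}(\beta)\}$, where $\zeta$ is an independent standard Gaussian. This event has strictly negative covariance with $\Phi(\varepsilon_j)$. Therefore $\bar x<1/4$.

Fix $x'\in(\bar x,1/4)$. The limit of $x'-z$ exceeds $u_0$, so $\EE[G\mid v<x'-z]\to1/4>x'$. For small $\delta$, type $x'>x$ thus prefers to shirk when the leader uses the cutoff $z$ and the other follower uses $x'$. Shirking at $x'$ then survives every round, which contradicts $x^+=x$. So $d>0$ for all small $\delta$. \qed

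\end{document}
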